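\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage{mathrsfs}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\GT{\mathbb S}
\newcommand\D{\mathbb D}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\A{\mathscr A}
\newcommand\TT{\mathscr T}
\newcommand\Sc{\mathscr S}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\epsi{\varepsilon}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\f{\varphi}
\newcommand\wt{\widetilde}
\newcommand\pd{\partial}
\newcommand\Dim{\operatorname{Dim}}
\newcommand\zw{{z,z',w,w'}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
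\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Diffusions of algebraic origin]
{Diffusions of algebraic origin on the dual object of $U(\infty)$: the exact
range of parameters and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Borodin and Olshanski constructed Markov processes on the dual object $\Om$ of
the group $U(\infty)$ for admissible values of four parameters, and Olshanski
proved that their generators are explicit second order differential operators
$\D_\zw$. We strengthen this theorem in two ways.

First, we remove the admissibility hypothesis. For every $(\zw)\in\C^4$ we find
the exact set of points of $\Om$ from which a process with generator $\D_\zw$
can start. It is an explicit finite union of faces of $\Om$. On this set the
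operator generates a unique Feller diffusion. From any other point there is no
process on any time interval.

Second, we prove a converse. Every Feller process on $\Om$ which has continuous
trajectories and is intertwined with Feller chains on the dual objects of the
groups $U(N)$ is either generated by a multiple of some $\D_\zw$ or is a
deterministic drift.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Preliminaries: the admissible case}

The extreme characters of the infinite-dimensional unitary group $U(\infty)$
form a locally compact space $\Om$. A point $\om\in\Om$ is described by its
Voiculescu parameters $\al^\pm_i,\be^\pm_i,\ga^\pm$, or equivalently by a
function $\Phi(u;\om)=\sum_{n\in\Z}\f_n(\om)u^n$ on the unit circle $\T$.
Restriction of characters to $U(N)$ gives a Markov kernel $\La_N$ from $\Om$ to
the set $\GT_N$ of signatures of length $N$.

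Borrowing a term from the title of Olshanski \cite{Ols}, we say that a Feller
process on $\Om$ with semigroup $P(t)$ is \emph{of algebraic origin} if there
are Feller semigroups $P_N(t)$ on the sets $\GT_N$ such that
\begin{equation}\label{eq:inter}
P(t)\La_N=\La_NP_N(t),\qquad N=1,2,\dots,\quad t\ge0.
\end{equation}
All Feller semigroups in this paper are given by probability kernels.

Given $(\zw)\in\C^4$, set
$$
a(n)=(z-n)(z'-n),\qquad b(n)=(w+n)(w'+n).
$$
The quadruple is called \emph{admissible} if
\begin{equation}\label{eq:adm}
a(n)>0,\quad b(n)>0\quad\text{for all $n\in\Z$},\qquad z+z'+w+w'>-1.
\end{equation}
Under this assumption, Borodin-Olshanski \cite{BO} constructed a process
$X_\zw$ of algebraic origin. The main theorem of \cite{Ols} states, under the
same assumption, that its generator is given by an explicit second order
differential operator $\D_\zw$ in the variables $\f_n$.

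Two questions remain. The operator $\D_\zw$ is defined for all complex
parameters; when, and on which part of $\Om$, does it generate a process? And
are there other diffusions of algebraic origin? We answer both.

\subsection{The results}

We use two kinds of closed subsets of $\Om$, which we call \emph{faces}. A face
of the first kind is given by the condition that $\f_n=0$ outside a finite or
infinite interval of $\Z$. A face of the second kind consists of the functions
$$
\Phi(u)=u^k\prod_{i=1}^p\frac1{1-\al^+_i(u-1)}
\prod_{j=1}^q\frac1{1-\al^-_j(u^{-1}-1)}
$$
with fixed $k,p,q$. Definition \ref{def:allowed} singles out finitely many
\emph{allowed} faces in terms of the zeros and signs of $a$ and $b$. Let
$W=W_\zw$ be their union.

\begin{theorem}\label{thm:A}
Let $(\zw)\in\C^4$ be arbitrary. The operator $\D_\zw$ generates a unique
Feller process on $W$, and its trajectories are continuous. If $\om\notin W$,
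then the martingale problem for $\D_\zw$ with starting point $\om$ has no
solution on any interval $[0,T]$, $T>0$. One has $W=\Om$ if and only if
\begin{equation}\label{eq:nonneg}
a(n)\ge0,\quad b(n)\ge0\qquad\text{for all $n\in\Z$}.
\end{equation}
\end{theorem}

The precise formulation is Theorem \ref{thm:main}. Thus the last inequality in
\eqref{eq:adm} plays no role in the existence of the process. It decides
whether there is a stationary distribution (Remark \ref{rem:stat}). The faces of
the second kind appear when $z,w\in\Z$ and $z+w\le0$. They carry diffusions
although the corresponding ``jump rates'' on $\GT_N$ may be negative. The
continuity of trajectories, conjectured in \cite{Ols} in the admissible case,
is a by-product of the proof.

\begin{theorem}\label{thm:B}
A Feller process on $\Om$ with continuous trajectories is of algebraic origin if
and only if it is generated by $c\,\D_\zw$, where $c>0$ and \eqref{eq:nonneg}
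holds, or is the deterministic motion $\ga^\pm\mapsto\ga^\pm+c^\pm t$, where
$c^\pm\ge0$.
\end{theorem}

Nothing is assumed here about the jumps of the chains on $\GT_N$. That they are
nearest neighbor chains built from quadratic rates is part of the conclusion.
A fuller version is Theorem \ref{thm:conv}.

\subsection{Related work and sources of the ideas}

In \cite[\S1.6]{BO} it is pointed out that the construction extends, on smaller
state spaces, to degenerate parameters. The case of finite-dimensional faces of
the first kind, where $\D_\zw$ becomes the Jacobi operator, is worked out in
\cite{Ols}. The problem of deriving the existence and properties of the process
from the operator is raised in \cite[\S1.7]{BO}.

Theorem \ref{thm:A} resembles the description of the parameters and starting
points of Wishart processes by Graczyk-Ma{\l}ecki-Mayerhofer \cite{GMM}. From
that paper we take the idea of exploiting the positivity of moments which are
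polynomials in time. Our moments are not polynomials. To make them so, we first
move the starting point by a change of measure, in the spirit of the support
theorem of Stroock-Varadhan \cite{SV}. Then we pass to a scaling limit, related
to the degeneration of the Gelfand-Tsetlin graph in Borodin-Olshanski
\cite{BO-Y}.

Uniqueness is proved by the usual method of moments and duality; compare
Cuchiero-Larsson-Svaluto-Ferro \cite{CLS} and Assiotis-Li \cite{AL}. A
covariance kernel similar to \eqref{eq:GaPhi} below appears, for other models,
in Assiotis-Mirsajjadi \cite{AM} and in \cite{AL}. The derivation of continuity
from the second order property on an algebra of test functions goes back to
Bakry-\'Emery \cite{BE}.

The closest earlier result to Theorem \ref{thm:B} known to us is due to Assiotis
\cite{As}. Within the class of push-block dynamics built from birth-death
chains, he showed that consistency with the Gelfand-Tsetlin links forces the
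rates to be quadratic. Liggett and Vandenberg-Rodes \cite{LV} obtained quadratic
rates from the preservation of real zeros of generating functions. The tangency
of a polynomial diffusion matrix to the boundary, which we use in Section
\ref{sect7}, is the basis of the finite-dimensional classification of
Bakry-Orevkov-Zani \cite{BOZ}.

\subsection{Organization of the paper}

Section \ref{sect2} recalls what we need from \cite{BO}, \cite{Ols} and rewrites
$\D_\zw$ in terms of generating series. Section \ref{sect3} treats the
martingale problem for arbitrary parameters. In Section \ref{sect4} the main
theorem is stated and reduced to two claims, which are proved in Sections
\ref{sect5} and \ref{sect6}. Section \ref{sect7} contains the converse theorem.

\section{The algebra $R$ and the operator $\D_\zw$}\label{sect2}

\subsection{The algebra $R$ and the space $\Om$}

Let $R=\bigoplus_{N\ge0}R_N$ be the graded algebra of formal power series of
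bounded degree in the variables $\f_n$, $n\in\Z$. Let $\GT_N$ be the set of
integer vectors $\la=(\la_1\ge\dots\ge\la_N)$, with $\GT_0=\{\varnothing\}$.
The space $R_N$ has two topological bases indexed by $\GT_N$,
$$
\f_\la=\f_{\la_1}\cdots\f_{\la_N},\qquad
\si_\la=\det[\f_{\la_i-i+j}]_{i,j=1}^N .
$$
One has $\f_\mu=\sum_\la K_{\la\mu}\si_\la$, where $K_{\la\mu}$ is the
multiplicity of the weight $\mu$ in the irreducible $U(N)$-module with highest
weight $\la$. We write $\Dim\la$ for the dimension of this module, and
$\la\succ\mu$ if $\la\in\GT_{N+1}$, $\mu\in\GT_N$ and
$\la_i\ge\mu_i\ge\la_{i+1}$ for all $i$. For $\f:=\sum_n\f_n$ one has
\begin{equation}\label{eq:branch}
\f\si_\mu=\sum_{\la\succ\mu}\si_\la,\qquad
\f^N=\sum_{\la\in\GT_N}\Dim\la\cdot\si_\la .
\end{equation}
For these facts see \cite[Sections 2 and 3]{Ols}.

The space $\Om$ consists of the collections $\om=(\al^\pm,\be^\pm,\de^\pm)$,
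where $\al^\pm$, $\be^\pm$ are nonincreasing sequences of nonnegative numbers,
$\de^\pm\in\R$, and
$$
\ga^\pm:=\de^\pm-\sum_i(\al_i^\pm+\be_i^\pm)\ge0,\qquad\be_1^++\be_1^-\le1 .
$$
It carries the product topology, in which the sets $\{\de^++\de^-\le C\}$ are
compact. Put
$$
\Phi(u;\om)=e^{\ga^+(u-1)+\ga^-(u^{-1}-1)}\prod_i
\frac{1+\be_i^+(u-1)}{1-\al_i^+(u-1)}\,
\frac{1+\be_i^-(u^{-1}-1)}{1-\al_i^-(u^{-1}-1)}.
$$
The Laurent coefficients of this function on $\T$ are denoted by $\f_n(\om)$.
In this way the elements $\si_\la$ become functions on $\Om$.

\begin{theorem}[{see \cite[Section 3 and Lemma 2.3]{BO}}]\label{thm:boundary}
{\rm(i)} The functions $\si_\la$, $\la\ne\varnothing$, are nonnegative and span
a dense subspace of $C_0(\Om)$. The formula
$\La_N(\om,\la)=\Dim\la\cdot\si_\la(\om)$ defines a Markov kernel from $\Om$ to
$\GT_N$.

{\rm(ii)} Let numbers $m_\la\ge0$ satisfy $m_\varnothing=1$ and
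$m_\mu=\sum_{\la\succ\mu}m_\la$ for all $\mu$. Then there is a unique
probability measure on $\Om$ for which the integral of each $\si_\la$ is
$m_\la$.
\end{theorem}

In particular, the functions $\f_n$ separate points, so they define the topology
on each compact subset of $\Om$.

\subsection{The operator}

We abbreviate $\D=\D_\zw$. By definition,
$$
\D=\sum_{m,n\in\Z}A_{mn}\frac{\pd^2}{\pd\f_m\pd\f_n}
+\sum_{n\in\Z}B_n\frac{\pd}{\pd\f_n},
$$
where
\begin{equation}\label{eq:B}
B_n=a(n-1)\f_{n-1}+b(n+1)\f_{n+1}-(a(n)+b(n))\f_n
\end{equation}
and, for $m\ge n$,
\begin{multline*}
A_{mn}=A_{nm}=\sum_{p\ge0}(m-n+2p+1)(\f_{m+p+1}\f_{n-p}+\f_{m+p}\f_{n-p-1})\\
-(m-n)\f_m\f_n-2\sum_{p\ge1}(m-n+2p)\f_{m+p}\f_{n-p}.
\end{multline*}
We rely on the algebraic part of \cite{Ols}, which holds for all complex
parameters.

\begin{theorem}[{Olshanski \cite[Section 4 and Theorem 7.5]{Ols}}]
The operator $\D$ acts on $R$, termwise on infinite sums, and commutes with
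multiplication by $\f$. For $\mu\in\GT_N$,
\begin{multline}\label{eq:sigma}
\D\si_\mu=\sum_{i=1}^N\Big(a(\mu_i-i)\si_{\mu-\epsi_i}
+b(\mu_i-i+N+1)\si_{\mu+\epsi_i}\\
-\big(a(\mu_i-i+1)+b(\mu_i-i+N)\big)\si_\mu\Big)+d_N\si_\mu .
\end{multline}
Here $\epsi_i$ are the basis vectors of $\Z^N$, $\si_\nu=0$ if $\nu$ is not a
signature, and $d_N=\frac12(z+z'+w+w')N(N-1)+\frac13N(N-1)(2N-1)$.
\end{theorem}

The change $\f_n\leftrightarrow\f_{-n}$ interchanges the signs $\pm$ in the
parameters of $\om$, and it transforms $\D$ by $a(n)\leftrightarrow b(-n)$. We
refer to this as \emph{the symmetry}.

\subsection{Tempered elements}

Let $\TT=\bigoplus\TT_N\subset R$ be the subalgebra of elements whose
coefficients in the basis $\{\f_\la\}$ grow at most polynomially in
$\Vert\la\Vert=\max|\la_i|$. The basis $\{\si_\la\}$ gives the same space. This
follows from the determinantal formula in one direction. In the other direction
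one uses that $\sum_\mu K_{\la\mu}\le\Dim\la$ and that $K_{\la\mu}=0$ unless
$\Vert\mu\Vert\le\Vert\la\Vert$. By \eqref{eq:sigma}, $\TT$ is therefore stable
under $\D$, and so under the operation
$$
\Ga(f,g)=\tfrac12\big(\D(fg)-f\D g-g\D f\big),
$$
which is a derivation in each argument.

On a compact subset of $\Om$, the functions $\Phi$ are holomorphic and uniformly
bounded in a fixed annulus around $\T$. Hence the series
$$
\Xi_d(\om)=\sum_n(1+n^2)^d\f_n(\om),\qquad d=1,2,\dots,
$$
converge locally uniformly. By Jensen's inequality, $\Xi_d^N\le\Xi_{dN}$. It
follows that every $\psi\in\TT$ defines a continuous function $\psi(\om)$. It
can be computed from either expansion, and in both cases the sum of the absolute
values of the terms is at most $C\,\Xi_d(\om)$ for some $C$ and $d$.

The distribution $(\f_n(\om))_{n\in\Z}$ has mean $\de^+-\de^-$ and variance
$$
\sum_\pm\Big(\ga^\pm+\sum_i\al_i^\pm(1+\al_i^\pm)+\sum_i\be_i^\pm(1-\be_i^\pm)\Big).
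$$
One of $\be_1^\pm$ is at most $\frac12$, and then the corresponding $\de^\pm$ is
at most twice the variance. Consequently $\de^\pm\le3\,\Xi_1$ for both signs,
and the sets $\{\Xi_1\le C\}$ are compact.

\subsection{Generating series}

For $u\in\T$, the series $\Phi(u)=\sum\f_nu^n$ and its derivatives in $u$ lie in
$\TT_1$. Put $\theta=u\frac{d}{du}$ and $G=\theta\Phi/\Phi$. We extend $\D$ and
$\Ga$ to smooth functions of finitely many elements of $\TT$ by the chain rule.

\begin{lemma}
At every point of $\Om$,
\begin{gather}
\D\Phi(u)=\big((u-1)a(\theta)+(u^{-1}-1)b(\theta)\big)\Phi(u),\label{eq:DPhi}\\
\Ga(\Phi(u),\Phi(v))=\frac{(u-1)(v-1)}{u-v}
\big(\theta\Phi(u)\,\Phi(v)-\Phi(u)\,\theta\Phi(v)\big).\label{eq:GaPhi}
\end{gather}
Wherever $\Phi(u)\Phi(v)\ne0$,
\begin{gather}
\D\log\Phi(u)=(u-1)a(G(u))+(u^{-1}-1)b(G(u)),\label{eq:Dlog}\\
\Ga(\log\Phi(u),\log\Phi(v))=(u-1)(v-1)\frac{G(u)-G(v)}{u-v}.\label{eq:Galog}
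\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{eq:DPhi} restates \eqref{eq:B}. Next,
$$
\frac{\theta\Phi(u)\,\Phi(v)-\Phi(u)\,\theta\Phi(v)}{u-v}
=\sum_{i>j}(i-j)\f_i\f_j\frac{u^iv^j-u^jv^i}{u-v}=\sum_{m,n}C_{mn}u^mv^n,
$$
where $C_{mn}=C_{nm}=\sum_{p\ge0}(m-n+2p+1)\f_{m+p+1}\f_{n-p}$ for $m\ge n$.
Since $A_{mn}=C_{mn}+C_{m-1,n-1}-C_{m-1,n}-C_{m,n-1}$, we get \eqref{eq:GaPhi}
and \eqref{eq:Galog}. Finally, $a(\theta)\Phi/\Phi=a(G)+\theta G$, and likewise
for $b$. In $\D\log\Phi=\D\Phi/\Phi-\Ga(\log\Phi,\log\Phi)$ the two terms
$u^{-1}(u-1)^2\theta G$ cancel, which gives \eqref{eq:Dlog}.
\end{proof}

\subsection{Particles}

We call the real numbers
$$
\al_i^+,\qquad-\be_i^+,\qquad-1+\be_i^-,\qquad-1-\al_i^-
$$
the \emph{particles} of $\om$. Those in the open interval $(-1,0)$ are the
\emph{inner particles}. For $g\in C^1(\R)$ put
\begin{multline*}
\langle g\rangle_\om=\ga^+g'(0)+\sum_i\big(g(\al_i^+)-g(-\be_i^+)\big)\\
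-\ga^-g'(-1)+\sum_i\big(g(-1-\al_i^-)-g(-1+\be_i^-)\big).
\end{multline*}
If $\de^++\de^-\le\rho$, then
\begin{equation}\label{eq:C1}
|\langle g\rangle_\om|\le\rho\max_{[-1-\rho,\,\rho]}|g'|.
\end{equation}
For $u$ near $1$ one has $\log\Phi(u;\om)=\langle-\log(1-y(u-1))\rangle_\om$,
where $y$ is the variable on the line. Thus
$$
\log\Phi(u;\om)=\sum_{j\ge1}\pi_j(\om)\frac{(u-1)^j}{j},\qquad
\pi_j(\om)=\langle y^j\rangle_\om .
$$
The functions $\pi_j$ separate points. They are polynomials in the derivatives
of $\Phi$ at $1$, so we regard them as elements of $\TT$. Since
$G=\pi_1+\sum_{j\ge1}(\pi_j+\pi_{j+1})(u-1)^j$, formula \eqref{eq:Galog} gives,
on $\Om$,
\begin{equation}\label{eq:Gapi}
\Ga(\pi_i,\pi_j)=ij\,(\pi_{i+j-1}+\pi_{i+j}).
\end{equation}
In particular, $\Ga(\pi_1,\pi_1)$ is the variance of the distribution $(\f_n)$.

\section{The martingale problem}\label{sect3}

In this section $(\zw)\in\C^4$ is arbitrary.

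\subsection{Regularity of solutions}

\begin{definition}
Let $T>0$. A \emph{solution on $[0,T]$ from $\om$} is a c\`adl\`ag
$\Om$-valued process $(X_t)_{0\le t\le T}$ with $X_0=\om$ such that
$$
M^\psi_t=\psi(X_t)-\psi(X_0)-\int_0^t(\D\psi)(X_s)\,ds
$$
is a (complex) martingale whenever $\psi$ is one of the $\si_\la$. We denote by
$W_T$ the set of $\om$ for which such a solution exists.
\end{definition}

\begin{lemma}\label{lem:reg}
Let $X$ be a solution on $[0,T]$ from $\om$.

{\rm(i)} For every $\psi\in\TT$, the process $M^\psi$ is a martingale, and
$\E\sup_t|\psi(X_t)|^2$ is finite, with a bound which is locally uniform in
$\om$.

{\rm(ii)} The trajectories of $X$ are continuous, and
$[M^f,M^g]_t=2\int_0^t\Ga(f,g)(X_s)ds$ for $f,g\in\TT$.

{\rm(iii)} If $\om_j\to\om'$, then any solutions from $\om_j$ have a
subsequence converging in law to a solution from $\om'$. So $W_T$ is closed.

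{\rm(iv)} Almost surely, $X_t\in W_{T/2}$ for all $t\le T/2$.
\end{lemma}

\begin{proof}
(i) For $L\ge1$ put $f_L(x)=(1+x^2)^d(1+x^2/L^2)^{-d-2}$ and
$\psi_L=\sum f_L(n)\f_n$. We have $f_L(n)=O(n^{-4})$ and $|B_n|\le C(1+n^2)$
on $\Om$. So $M^{\psi_L}$ is a martingale, by uniform convergence. The
coefficient of $\f_n$ in $\D\psi_L$ is
$$
a(n)\big(f_L(n+1)-f_L(n)\big)+b(n)\big(f_L(n-1)-f_L(n)\big).
$$
Both $a$ and $b$ are monic, and $|f_L^{(i)}(x)|\le C(1+|x|)^{-i}f_L(x)$ for
$i=1,2$. So this coefficient is at most $Cf_L(n)$ in absolute value, with $C$
independent of $L$. Gronwall's inequality and the limit $L\to\infty$ give
$$
\E\,\Xi_d(X_t)\le e^{Ct}\,\Xi_d(\om).
$$
Now let $\psi\in\TT$. The partial sums of its expansion in $\{\si_\la\}$, and
their images under $\D$, are dominated by some $C\,\Xi_d$. So $M^\psi$ is a
martingale. It is square integrable, and Doob's inequality gives the bound.

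(ii) Fix $n$ and $s$, and put $h=\f_n-\f_n(X_s)$. Then $|h|\le1$ and
$|\D h^4|\le h^2(4|B_n|+12|A_{nn}|)$. By (i) and the Cauchy-Schwarz inequality,
$y(t)=\E\,h^4(X_t)$ satisfies $y(t)\le C\int_s^t\sqrt{y(r)}\,dr$. Hence
\begin{equation}\label{eq:Kolm}
\E\big(\f_n(X_t)-\f_n(X_s)\big)^4\le C^2(t-s)^2 .
\end{equation}
By Kolmogorov's criterion, the c\`adl\`ag processes $\f_n(X_t)$ are continuous.
So $X$ has no jumps. The formula for the bracket follows by comparing $M^{fg}$
with It\^o's formula for a product.

(iii) The bound in (i) for $\Xi_1$ confines the trajectories to a compact set
with high probability, uniformly in $j$. The constants in \eqref{eq:Kolm} are
also uniform. So the laws are tight in $C([0,T],\Om)$. The martingale property
passes to the limit because $\si_\la$ and $\D\si_\la$ are bounded and continuous.

(iv) For fixed $t\le T/2$, the conditional law of $X_{t+\cdot}$ given the past
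is almost surely a solution from $X_t$. Apply this to rational $t$ and use (ii)
and (iii).
\end{proof}

\subsection{The equations for the moments}

Write \eqref{eq:sigma} as $\D\si_\mu=\sum_\nu H(\mu,\nu)\si_\nu$, and let $H'$ be
the transposed matrix. Let $\Sc_N$ be the Fr\'echet space of rapidly decreasing
functions on $\GT_N$.

\begin{lemma}\label{lem:energy}
For every initial value in $\Sc_N$, the equation $\dot m=Hm$, $t\ge0$, has a
unique solution which is locally bounded in $\Sc_N$. This solution is smooth in
$t$ with values in $\Sc_N$. It is the limit as $L\to\infty$ of the solutions of
the finite systems obtained by truncating $H$ to $\{\Vert\mu\Vert\le L\}$. The
same holds for $H'$.
\end{lemma}

\begin{proof}
Consider operators on functions of $l\in\Z$ of the form
$$
(Jm)(l)=x_l\,m(l-1)+y_l\,m(l+1)+t_l\,m(l)
$$
with complex coefficients such that
\begin{equation}\label{eq:class}
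x_l,\ y_l=l^2+O(1+|l|),\qquad x_l+y_l+t_l=O(1).
\end{equation}
This class is stable under conjugation by $\varrho(l)=(1+l^2)^d$, because the
ratios $\varrho(l)/\varrho(l\pm1)$ are $1+O(|l|^{-1})$ and their sum is
$2+O(l^{-2})$. Put $\nabla m(l)=m(l+1)-m(l)$ and $\kappa_l=1+l^2$. Up to terms
of the form $O(\sqrt{\kappa_l})\nabla m(l)$,
$O(\sqrt{\kappa_{l-1}})\nabla m(l-1)$ and $O(1)m(l)$, the quantity $(Jm)(l)$
equals $\kappa_l\nabla m(l)-\kappa_{l-1}\nabla m(l-1)$. For rapidly decreasing
$m$, summation by parts gives, in $\ell^2(\Z)$,
$$
\operatorname{Re}(Jm,m)\le-\Vert\sqrt\kappa\,\nabla m\Vert^2
+C\Vert\sqrt\kappa\,\nabla m\Vert\,\Vert m\Vert+C\Vert m\Vert^2
\le C'\Vert m\Vert^2 .
$$

Now view a function on $\GT_N$ as an antisymmetric function on $\Z^N$ in the
coordinates $l_i=\mu_i+N-i$. Then $H-d_N$ is the sum of $N$ copies, one in each
variable, of the operator $J$ with
$$
x_l=a(l-N),\qquad y_l=b(l+1),\qquad t_l=-a(l-N+1)-b(l).
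$$
This operator and its transpose satisfy \eqref{eq:class}. So for
$\varrho=\prod_i(1+l_i^2)^d$, $d\ge0$,
$$
\operatorname{Re}(\varrho Hm,\varrho m)\le C_d\Vert\varrho m\Vert^2,\qquad
m\in\Sc_N,
$$
and the same is true for $H'$. Thus solutions of the full and of the truncated
systems satisfy $\Vert\varrho m(t)\Vert\le e^{C_dt}\Vert\varrho m(0)\Vert$. This
proves uniqueness. Existence and convergence of the truncations follow from the
Arzel\`a-Ascoli theorem. Smoothness follows because $H$ and $H'$ are continuous
on $\Sc_N$.
\end{proof}

Let $\Sc\subset\TT$ be the span of the elements
$\psi=\sum_{\mu\in\GT_N}c_\mu\si_\mu$ with $c\in\Sc_N$, $N\ge1$. They give a
dense subspace of $C_0(\Om)$. We define a semigroup on $\Sc$ by
$e^{t\D}\psi=\sum c_\mu(t)\si_\mu$, where $\dot c=H'c$ and $c(0)=c$. If
$\dot m=Hm$ as in the lemma, then $\sum_\mu c_\mu(t-r)m_\mu(r)$ does not depend
on $r$, so
\begin{equation}\label{eq:dual}
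\sum_\mu c_\mu(0)\,m_\mu(t)=\sum_\mu c_\mu(t)\,m_\mu(0).
\end{equation}

\begin{proposition}\label{prop:uniq}
Let $X$ be a solution on $[0,T]$ with natural filtration $\mathcal F_s$. Then
$$
\E[\psi(X_{s+t})\mid\mathcal F_s]=(e^{t\D}\psi)(X_s),\qquad\psi\in\Sc,\quad
s+t\le T.
$$
Consequently, the law of $X$ is determined by its starting point.
\end{proposition}

\begin{proof}
For $\mathcal E\in\mathcal F_s$ put
$m_\mu(t)=\E[\mathbf1_{\mathcal E}\,\si_\mu(X_{s+t})]$. This is a solution of
$\dot m=Hm$, and it is bounded in $\Sc_N$ by Lemma \ref{lem:reg}(i). So
\eqref{eq:dual} gives the formula. As $\Sc$ is dense in $C_0(\Om)$, the formula
determines the finite-dimensional distributions by induction.
\end{proof}

\begin{proposition}\label{prop:Feller}
Let $F\subseteq\Om$ be closed. Suppose that for all $\om\in F$ and $t\ge0$ there
is a probability measure $P(t;\om,\cdot\,)$ on $F$ for which the integral of
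each $\psi\in\Sc$ is $(e^{t\D}\psi)(\om)$. Then $P(t)$ is a Feller semigroup on
$F$. The functions $\si_\la|_F$, $\la\ne\varnothing$, span a core, on which the
generator acts as $\D$. The associated process is a solution on every $[0,T]$.
\end{proposition}

\begin{proof}
The operators $P(t)$ are contractions in the supremum norm. They preserve the
dense subspace $\Sc|_F\subset C_0(F)$ and form on it a semigroup, differentiable
in norm with derivative $\D$ at $t=0$. So $P(t)$ is Feller, and $\Sc|_F$ is a
core by \cite[Proposition 1.3.3]{EK}. Finite sums approximate the elements of
$\Sc$ in the graph norm. The last assertion is Dynkin's formula for the
c\`adl\`ag process given by \cite[Theorem 4.2.7]{EK}.
\end{proof}

\section{The main theorem}\label{sect4}

\subsection{Formulation of the main theorem}

For $n_+\in\Z\cup\{+\infty\}$ and $n_-\in\Z\cup\{-\infty\}$ with $n_+\ge n_-$,
the \emph{face of the first kind} is
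$$
\Om(n_+,n_-)=\{\om:\ \f_n(\om)=0\text{ unless }n_-\le n\le n_+\}.
$$
For $k\in\Z$, let $\Om_k$ be the set of $\om$ for which the product of all
$\be$-factors in $\Phi(u;\om)$ equals $u^k$. These closed sets partition the set
of points without inner particles. For integers $p,q\ge0$, the \emph{face of the
second kind} is the closed set
$$
\Om_k(p,q)=\{\om\in\Om_k:\ \ga^+=\ga^-=0,\ \al^+_{p+1}=\al^-_{q+1}=0\}.
$$

\begin{definition}\label{def:allowed}
The face $\Om(n_+,n_-)$ is \emph{allowed} if
\begin{itemize}
\item $a(n)\ge0$ for all integers $n\le n_+$, and $a(n_+)=0$ if $n_+$ is finite;
\item $b(n)\ge0$ for all integers $n\ge n_-$, and $b(n_-)=0$ if $n_-$ is finite.
\end{itemize}
The face $\Om_k(p,q)$ is \emph{allowed} if
\begin{itemize}
\item $a(k-p)=0$, and $a(n)\ge0$ for the integers $k-p\le n\le k$;
\item $b(k+q)=0$, and $b(n)\ge0$ for the integers $k\le n\le k+q$;
\item $a$ and $b$ have real coefficients, unless $p=q=0$.
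\end{itemize}
We denote by $W$ the union of the allowed faces.
\end{definition}

Since $a$ and $b$ have at most two roots each, there are finitely many allowed
faces. So $W$ is closed.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(\zw)\in\C^4$ be arbitrary.

{\rm(i)} $W_T=W$ for every $T>0$.

{\rm(ii)} The solution from $\om\in W$ is unique in law and has continuous
trajectories. It stays in every allowed face containing $\om$.

{\rm(iii)} If $W$ is not empty, these solutions form a Feller process $X_\zw$ on
$W$. The functions $\si_\la|_W$, $\la\ne\varnothing$, span a core, on which the
generator acts as $\D_\zw$.

{\rm(iv)} $W=\Om$ if and only if \eqref{eq:nonneg} holds.
\end{theorem}

For admissible parameters the process of \cite{BO} is a solution, by the main
theorem of \cite{Ols}. So it coincides with our $X_\zw$.

\begin{remark}
Here are the conditions in terms of the parameters, up to the interchanges
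$z\leftrightarrow z'$ and $w\leftrightarrow w'$.

The value $n_+=+\infty$ is permitted when $z'=\bar z$ or when $z,z'$ lie in a
common interval $[j,j+1]$, $j\in\Z$. A finite value is permitted when $z=n_+$
and $z'\ge z-1$. The same rules apply to $-n_-$ and $(w,w')$.

The face $\Om_k(p,q)$ is allowed when $z=k-p$ and $w=-k-q$, with $z'\le z+1$ if
$p>0$, with $w'\le w+1$ if $q>0$, and with $z',w'$ real if $p+q>0$.

If none of the parameters is an integer, then $W$ is either $\Om$ or empty.
\end{remark}

\subsection{Plan of proof}

We split the theorem into an existence and a nonexistence statement.

\begin{claim}\label{claim1}
From every point of an allowed face, and for every $T$, there is a solution on
$[0,T]$ which stays in this face.
\end{claim}

\begin{claim}\label{claim2}
For every $T>0$, each point of $W_T$ lies in an allowed face.
\end{claim}

\begin{proof}[Derivation of the theorem from the claims]
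Together the claims give (i). Part (ii) follows from Claim \ref{claim1}, Lemma
\ref{lem:reg} and Proposition \ref{prop:uniq}. By Proposition \ref{prop:uniq},
the laws of the variables $X_t$ satisfy the hypothesis of Proposition
\ref{prop:Feller} with $F=W$, which gives (iii). Finally, a point with
$\ga^+,\ga^->0$ lies in no face except $\Om(+\infty,-\infty)=\Om$. This gives
(iv).
\end{proof}

\section{Proof of Claim 4.4}\label{sect5}

\subsection{Faces of the first kind}

Let $F=\Om(n_+,n_-)$ be allowed and $\om\in F$. Then $a$ and $b$ are real. For
each $N\ge1$ let $m(t)$ solve $\dot m=Hm$ with $m_\mu(0)=\si_\mu(\om)$, and put
$m_\varnothing(t)=1$.

Let $S=\{\mu\in\GT_N:\ n_+\ge\mu_1,\ \mu_N\ge n_-\}$. The function $m(0)$ is
supported by $S$, since for $\mu\notin S$ the first or the last row of the
determinant $\si_\mu(\om)$ vanishes. By \eqref{eq:sigma}, the only entries
$H(\mu,\nu)$ with $\mu\notin S$, $\nu\in S$ which could be nonzero are $a(n_+)$
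and $b(n_-)$, and these vanish. The off-diagonal entries with $\mu,\nu\in S$ are
nonnegative. So the solutions of the truncated systems are nonnegative and
supported by $S$. By Lemma \ref{lem:energy}, so is $m(t)$.

Next, define a functional $I_t$ on $\TT_{N+1}$ by
$I_t(\sum c_\la\si_\la)=\sum c_\la m_\la(t)$. Then
$\frac d{dt}I_t(\psi)=I_t(\D\psi)$. Since $\D$ commutes with multiplication by
$\f$, the function
$$
\mu\mapsto I_t(\f\si_\mu)=\sum_{\la\succ\mu}m_\la(t)
$$
solves $\dot m=Hm$ on $\GT_N$ (for $N=0$ it is constant). It is locally bounded
in $\Sc_N$, and its initial value is $\si_\mu(\om)$. So it equals $m_\mu(t)$.

Theorem \ref{thm:boundary}(ii) now gives a probability measure
$P(t;\om,\cdot\,)$ with moments $m_\mu(t)$. It is concentrated on $F$, because
$m_n(t)=0$ for $n\notin[n_-,n_+]$. By \eqref{eq:dual}, Proposition
\ref{prop:Feller} applies, and it provides the required solution.

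\subsection{Faces of the second kind}

Let $\Om_k(p,q)$ be allowed. If $p=q=0$, this face is the single point
$\Phi=u^k$. All $A_{mn}$ and $B_n$ vanish there, so the constant process is a
solution.

Let $m=p+q>0$. We may assume $z=k-p$ and $w=-k-q$. Denote by $y_1,\dots,y_m$
the particles $\al_1^+,\dots,\al_p^+\in[0,\infty)$ and
$-1-\al_1^-,\dots,-1-\al_q^-\in(-\infty,-1]$. On the face,
$$
\Phi(u)=u^{k+q}\prod_{i=1}^m\frac1{1-y_i(u-1)}.
$$
Put $A=z-z'$ and $B=w-w'$. These numbers are real, $1+A\ge0$ if $p>0$, and
$1+B\ge0$ if $q>0$. With $\pd_i=\pd/\pd y_i$, set
\begin{gather*}
\mathcal G_0=\sum_i\Big(y_i(1+y_i)\pd_i^2
+\big((1+A)(1+y_i)+(1+B)y_i\big)\pd_i\Big),\\
\mathcal G=\mathcal G_0+\sum_{i\ne j}\frac{2y_i(1+y_i)}{y_i-y_j}\,\pd_i .
\end{gather*}

\begin{lemma}\label{lem:alpha}
If the $y_i$ are distinct, then $\D\psi=\mathcal G\psi$ at the corresponding
point of the face, for every polynomial $\psi$ in the variables $\f_n$.
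\end{lemma}

\begin{proof}
Put $\zeta=1/(u-1)$ and $\eta=1/(v-1)$. Then $\pd_i\log\Phi(u)=1/(\zeta-y_i)$,
and
$$
G-z=\zeta S_1,\quad G+w=(\zeta+1)S_0,\qquad
S_1=\sum_i\frac{1+y_i}{\zeta-y_i},\quad S_0=\sum_i\frac{y_i}{\zeta-y_i}.
$$
The right-hand side of \eqref{eq:Galog} equals
$\sum_iy_i(1+y_i)(\zeta-y_i)^{-1}(\eta-y_i)^{-1}$, which agrees with the second
order part of $\mathcal G$. The right-hand side of \eqref{eq:Dlog} equals
$\zeta S_1^2-(\zeta+1)S_0^2+AS_1+BS_0$. Further,
\begin{multline*}
\zeta S_1^2-(\zeta+1)S_0^2
=\sum_{i,j}\frac{\zeta(1+y_i+y_j)-y_iy_j}{(\zeta-y_i)(\zeta-y_j)}\\
=\sum_i\bigg(\frac{y_i(1+y_i)}{(\zeta-y_i)^2}+\frac1{\zeta-y_i}
\Big(1+2y_i+\sum_{j\ne i}\frac{2y_i(1+y_i)}{y_i-y_j}\Big)\bigg).
\end{multline*}
So $\D\log\Phi=\mathcal G\log\Phi$. By the chain rule the two operators agree on
$\Phi(u)$ and $\Phi(u)\Phi(v)$. Hence they agree on $\f_n$ and $\f_n\f_{n'}$,
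and therefore on all polynomials.
\end{proof}

The operator $\mathcal G_0$ generates $m$ independent diffusions on the
respective half-lines. They exist because the drift at the endpoint does not
point outwards. They have moments of all orders because the coefficients of the
stochastic equations grow linearly.

Since $\mathcal G_0$ is symmetric in the variables and does not raise the
degree, $V=\prod_{i<j}(y_i-y_j)$ satisfies $\mathcal G_0V=\varkappa V$ for a
constant $\varkappa$. Start from distinct $y_i$. Then
$e^{-\varkappa t}V(y(t))/V(y(0))$, stopped at the first collision, is a
nonnegative martingale. Use it as a density. Under the new measure there are no
collisions, and the generator is
$V^{-1}(\mathcal G_0-\varkappa)V=\mathcal G$. By Lemma \ref{lem:alpha}, the
processes $M^{\si_\la}$ are local martingales, and they are bounded on $[0,T]$.
So we have a solution which stays in the face. The remaining starting points are
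covered by Lemma \ref{lem:reg}(iii). This proves Claim \ref{claim1}.

\subsection{The chains on $\GT_N$}

The next fact is needed in Section \ref{sect7}.

\begin{proposition}\label{prop:chains}
Assume \eqref{eq:nonneg}. Then $Q_N(\la,\mu)=H(\mu,\la)\Dim\mu/\Dim\la$ is the
matrix of jump rates of a non-exploding Feller chain on $\GT_N$. These chains
satisfy \eqref{eq:inter} with the semigroup constructed above on $\Om$.
\end{proposition}

\begin{proof}
The off-diagonal entries are nonnegative. The row sums vanish by
\eqref{eq:branch}, because $\D\f^N=0$. The minimal transition function $P_N(t)$
of $Q_N$ is the limit of the exponentials of the finite truncations. By Lemma
\ref{lem:energy}, $P_N(t;\la,\mu)=m_\mu(t)\Dim\mu/\Dim\la$, where $\dot m=Hm$
and $m(0)$ is the indicator of $\la$. As $m(t)$ decreases rapidly, the sum over
$\mu$ can be differentiated termwise, and it is constant. So there is no
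explosion.

By the same lemma for $H'$, the operators $P_N(t)$ preserve $\Sc_N$ and are
continuous in $t$ there. So they form a Feller semigroup. For $f\in\Sc_N$ the
equality $\La_NP_N(t)f=e^{t\D}\La_Nf$ holds by the definition of $e^{t\D}$.
This gives \eqref{eq:inter}.
\end{proof}

\begin{remark}\label{rem:stat}
Let $a$ and $b$ be strictly positive on $\Z$, and put $\Sigma=z+z'+w+w'$. If
$\Sigma>-1$, there is a stationary distribution \cite{BO}. If $\Sigma\le-1$,
then $X_t$ tends to infinity in probability from every starting point, so there
is none. Indeed, the chain on $\GT_1=\Z$ is irreducible, and its reversible
measure has successive ratios $a(n)/b(n+1)$. This measure is of order
$|n|^{-\Sigma-2}$, so it is infinite. Hence $\E\f_n(X_t)\to0$ for all $n$. But
on a compact subset of $\Om$ one has $\sum_{|n|\le L}\f_n\ge\frac12$ for some
$L$.
\end{remark}

\section{Proof of Claim 4.5}\label{sect6}

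\subsection{Step 1: reduction to real coefficients}

Let $X$ be a solution on $[0,T]$ from $\om$. Let $a_1n+a_0$ and $b_1n+b_0$ be
the imaginary parts of $a(n)$ and $b(n)$, and suppose they are not both zero.
The imaginary part of $M^{\f_n}$ is a continuous martingale of finite variation,
so it vanishes. Hence $\operatorname{Im}B_n(X_t)=0$ for all $n$ and $t$. By
\eqref{eq:DPhi}, the function $\Phi(u;X_t)$ satisfies
$$
(a_1u-b_1)\,\theta\Phi=(b_0-a_0u)\,\Phi .
$$
This equation has at most one solution which is holomorphic near $\T$ and
equals $1$ at $u=1$. So $X$ is constant, and $(\D\psi)(\om)=0$ for all
$\psi\in\TT$. Then the variance $\Ga(\pi_1,\pi_1)(\om)$ is zero, which means
that $\Phi(u;\om)=u^k$ for some $k$. From $B_{k\pm1}(\om)=0$ we get
$a(k)=b(k)=0$. Thus $\om$ forms the allowed face $\Om_k(0,0)$.

In the rest of the section $a$ and $b$ are real.

\subsection{Step 2: moving the starting point}

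Fix $c\in(-1,0)$. Let $\chi_r$, $r\ge0$, be the flow on $\R$ of the vector field
$$
v(y)=-y(1+y)(y-c).
$$
It fixes $-1$, $c$ and $0$, attracts $(c,\infty)$ to $0$ and $(-\infty,c)$ to
$-1$, and maps each interval $[-1-\rho,\rho]$, $\rho\ge0$, into itself. Define
$\chi_r\om\in\Om$ by applying $\chi_r$ to all particles and multiplying $\ga^+$
and $\ga^-$ by $\chi_r'(0)$ and $\chi_r'(-1)$, respectively. Then
$\langle g\rangle_{\chi_r\om}=\langle g\circ\chi_r\rangle_\om$.

\begin{lemma}\label{lem:flow}
If $\om\in W_T$, then $\chi_r\om\in W_{T/2}$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Put $f=c\pi_1-\frac12\pi_2$. By \eqref{eq:Gapi},
$\Ga(f,\langle g\rangle)=\langle vg'\rangle$ for every polynomial $g$. Fix $r_0$,
and choose $\rho$ so that $\de^++\de^-\le\rho-1$ at the points $\chi_r\om$,
$r\le r_0$. Let $X$ be a solution from $\om$, and let $\tau$ be the minimum of
$T$ and the exit time from $U=\{\de^++\de^-<\rho\}$.

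For $L\ge2r_0/T$ let $\PP_L$ be the probability measure with density
$$
\exp\big(\tfrac L2M^f_\tau-\tfrac{L^2}8[M^f,M^f]_\tau\big);
$$
the bracket is bounded, so the density has mean one. Put
$Y^L_r=X_{(r/L)\wedge\tau}$ for $r\le r_0$. By Lemma \ref{lem:reg}(iv), $Y^L$
takes values in the compact set $W_{T/2}\cap\{\de^++\de^-\le\rho\}$. By
Girsanov's theorem, for real $\psi\in\TT$ the process
$$
\psi(Y^L_r)-\psi(\om)-\int_0^{r\wedge L\tau}\Ga(f,\psi)(Y^L_s)\,ds
$$
is, under $\PP_L$, the sum of a term $O(1/L)$ and a martingale with bracket
$O(1/L)$. So it tends to zero uniformly in probability as $L\to\infty$. The
integrand is bounded, so the laws of $Y^L$ are tight. Passing to a limit, we
obtain a continuous path $Y$ in $W_{T/2}$ such that
$$
\langle g\rangle_{Y_r}=\langle g\rangle_\om+\int_0^r\langle vg'\rangle_{Y_s}\,ds
$$
for all polynomials $g$, as long as $Y$ has not left $U$.

By \eqref{eq:C1} this equation extends to $g\in C^2[-1-\rho,\rho]$. We have
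$\pd_r(g\circ\chi_r)=v\cdot(g\circ\chi_r)'$. Hence, for polynomial $g$, the
quantity $\langle g\circ\chi_{r-s}\rangle_{Y_s}$ does not depend on $s\in[0,r]$.
So $Y_r=\chi_r\om$ as long as $Y$ has not left $U$. By the choice of $\rho$ it
never leaves $U$. Thus $\chi_{r_0}\om=Y_{r_0}\in W_{T/2}$.
\end{proof}

\subsection{Step 3: a scaling limit}

A \emph{cut} of $\om$ is a number $c\in(-1,0)$ which is not a particle of $\om$.
An inner particle $y$ contributes to $\Phi$ one of the two factors
$$
1-y(u-1),\qquad1+(1+y)(u^{-1}-1),
$$
and the first is $u$ times the second. After converting finitely many factors
we get, for some integer $k=k(c)$,
$$
\Phi(u;\om)=u^k\,\Phi^+(u-1)\,\Phi^-(u^{-1}-1),
$$
where, with $y$ running over the inner particles,
$$
\Phi^+(x)=e^{\ga^+x}\frac{\prod_{y>c}(1-yx)}{\prod_i(1-\al_i^+x)},\qquad
\Phi^-(x)=e^{\ga^-x}\frac{\prod_{y<c}(1+(1+y)x)}{\prod_i(1-\al_i^-x)}.
$$

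\begin{lemma}\label{lem:blow}
Let $\om\in W_T$, let $c$ be a cut of $\om$, and let $j\ge0$ be an integer.

{\rm(i)} If $a(k+j)<0$, then $j\ge1$, one of $a(k),\dots,a(k+j-1)$ is zero, and
$\Phi^+$ is a polynomial of degree less than $j$.

{\rm(ii)} If $a(k-j)<0$, then $j\ge1$ and $1/\Phi^+$ is a polynomial of degree
less than $j$.
\end{lemma}

\begin{proof}
Put $\om_r=\chi_r\om$ and $\epsi=e^{cr}=\chi_r'(0)$, and let $r\to\infty$. For
$y>c$, $y\ne0$, the logarithmic derivative in $r$ of $\chi_r(y)/(\epsi y)$ is
$-\chi_r(y)(1+\chi_r(y)-c)$. It is exponentially small, uniformly on compact
subsets of $(c,\infty)$. So the ratio converges locally uniformly to a positive
continuous function.

The number $c$ is a cut of $\om_r$, with the same $k$. The sum of the parameters
of the factor $\Phi^-$ of $\om_r$ tends to zero. Therefore, uniformly on a small
circle around $x=0$,
$$
(x/\epsi)^{-k}\,\Phi(x/\epsi;\om_r)\to\Psi(x).
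$$
Here $\Psi$ is obtained from $\Phi^+$ by multiplying each particle by a positive
number, and these numbers are bounded. Write $\Psi(x)=\sum h_jx^j$ and
$1/\Psi(-x)=\sum e_jx^j$, with $h_j=0$ for $j<0$.

The function $\Phi(\,\cdot\,;\om_r)$ has no poles between $\T$ and the dilated
circle. So $\epsi^{-j}\f_{k+j}(\om_r)\to h_j$ for all $j\in\Z$. For a signature
$\nu$ write $k+\nu=(k+\nu_1,\dots,k+\nu_N)$ and $|\nu|=\sum\nu_i$. Then
\begin{equation}\label{eq:limit}
\epsi^{-|\nu|}\si_{k+\nu}(\om_r)\to\det[h_{\nu_i-i+j}]_{i,j=1}^N .
\end{equation}
The limit is $0$ if $\nu_N<0$. It is $e_i$ if $\nu=(1^i,0^{N-i})$.

By Lemma \ref{lem:flow} there is a solution $X^{(r)}$ on $[0,T/2]$ from $\om_r$.
Fix $t\ge0$ and $\nu$ with $|\nu|=j\ge1$. Each $\D^i\si_{k+\nu}$ is a finite
combination of the functions $\si_\la$, so it is bounded. For large $r$,
Taylor's formula gives
$$
0\le\epsi^{-j}\,\E\,\si_{k+\nu}(X^{(r)}_{\epsi t})
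=\sum_{i=0}^j\frac{t^i}{i!}\,\epsi^{i-j}(\D^i\si_{k+\nu})(\om_r)+O(\epsi).
$$
By \eqref{eq:limit}, a term survives in the limit only if each of the $i$
applications of \eqref{eq:sigma} lowers a coordinate. Take $\nu=(j)\in\GT_1$ and
$\nu=(1^j)\in\GT_j$. We find that the polynomials
\begin{align*}
h_j(t)&=\sum_{i=0}^j\frac{t^i}{i!}\,a(k+j-1)\cdots a(k+j-i)\,h_{j-i},\\
e_j(t)&=\sum_{i=0}^j\frac{t^i}{i!}\,a(k-j+1)\cdots a(k-j+i)\,e_{j-i}
\end{align*}
are nonnegative on the whole half-line $t\ge0$. Also $h_0(t)=e_0(t)=1$ and
$$
h_{j+1}'(t)=a(k+j)\,h_j(t),\qquad e_{j+1}'(t)=a(k-j)\,e_j(t).
$$

Suppose $a(k+j)<0$. Then $h_{j+1}(t)$ is a nonnegative nonincreasing polynomial
on the half-line, so it is constant. Hence $h_j(t)\equiv0$. This forces
$j\ge1$, $a(k)\cdots a(k+j-1)=0$ and $h_j=0$. All factors of $\Psi$ have
nonnegative Taylor coefficients. So $h_j=0$ means that $\ga^+=0$, $\al^+=0$, and
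there are fewer than $j$ inner particles $y>c$. This proves (i). The same
argument with $e_j(t)$ and $1/\Psi(-x)$ proves (ii).
\end{proof}

\subsection{Step 4: solutions without inner particles}

\begin{lemma}\label{lem:noinner}
If a solution $X$ on $[0,T]$ from $\om$ stays in $\Om_k$ for $t\le T/2$, then
$\om$ lies in an allowed face of the second kind.
\end{lemma}

\begin{proof}
Throughout, $t\le T/2$. For a point of $\Om_k$ let $p$ be the number of nonzero
$\al_i^+$ if $\ga^+=0$, and let $p=\infty$ if $\ga^+>0$. Define $q$ in the same
way from $\al^-$ and $\ga^-$. For $\operatorname{Re}u<0$ put
\begin{multline*}
\ell(u)=\ga^+(1-u)+\ga^-(1-u^{-1})\\
+\sum_i\log\big(1+\al_i^+(1-u)\big)+\sum_i\log\big(1+\al_i^-(1-u^{-1})\big).
\end{multline*}
This is a branch of $-\log(u^{-k}\Phi(u))$, continuous on $\Om_k$. Both $\ell$
and $G$ are holomorphic in this half-plane. They are bounded by
$C(1+\de^++\de^-)$, locally uniformly in $u$. For $u\in\T$ with
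$\operatorname{Re}u<0$, It\^o's formula, \eqref{eq:Dlog} and Lemma
\ref{lem:reg}(i) give
$$
\E\,\ell(u;X_t)-\ell(u;\om)
=\E\int_0^t\big((1-u)a(G)+(1-u^{-1})b(G)\big)ds,
$$
where $G=G(u;X_s)$. Both sides are holomorphic in the half-plane, so we may take
$u=-x$ with $x\ge1$. After division by $1+x$,
\begin{equation}\label{eq:ell}
\frac{\E\,\ell(-x;X_t)-\ell(-x;\om)}{1+x}
=\E\int_0^t\Big(a(G)+\frac{b(G)}x\Big)ds .
\end{equation}

Let $x\to\infty$. We have $0\le\ell(-x)/(1+x)\le\de^++\de^-$, and this ratio
tends to $\ga^+$. Further, $G(-x)=k-p_x+r_x$, where $0\le r_x\le\de^-/x$ and
$$
p_x=\ga^+x+\sum_i\frac{\al_i^+x}{1+\al_i^+(1+x)}
$$
increases to $p$. The integrand in \eqref{eq:ell} is at least
$\frac12p_x^2-C(1+\de^-)^2$. By monotone convergence,
$\E\int_0^tp(X_s)^2ds<\infty$. Dominated convergence now yields
$$
\E\,\ga^+(X_t)-\ga^+(\om)=\int_0^t\E\,a\big(k-p(X_s)\big)\,ds .
$$
For almost every $t$ we have $p(X_t)<\infty$, and hence $\ga^+(X_t)=0$, almost
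surely. So the right-hand side, which is continuous in $t$, is constant. Thus
$\E\,a(k-p(X_s))=0$ for almost every $s$.

Since $X_s\in W_{T/2}$, Lemma \ref{lem:blow}(ii) applies to $X_s$. It shows that
$a(n)\ge0$ for $k-p(X_s)\le n\le k$. Therefore $a(k-p(X_s))=0$ almost surely,
for almost every $s$. By the symmetry, the corresponding statements hold for $b$
and $q$. So for almost every $s$, the point $X_s$ lies almost surely in an
allowed face of the second kind. The union of these faces is closed and $X$ is
continuous, so $\om$ lies in this union too.
\end{proof}

\subsection{Completion of proof}

Suppose that $a$ takes negative values on $\Z$, and that it does so exactly for
$n_1\le n\le n_2$. We show that every $\om\in\bigcup_TW_T$ satisfies one of the
following:
\begin{itemize}
\item[(L)] $a(n_1-1)=0$ and $\om\in\Om(n_1-1,-\infty)$;
\item[(R)] $\om\in\Om_k$ for some $k>n_2$.
\end{itemize}

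Assume first that $k=k(c)\le n_2$ for some cut $c$. Apply Lemma
\ref{lem:blow}(i) with the least $j\ge0$ such that $a(k+j)<0$. Since $j\ge1$,
we have $k+j=n_1$. The polynomial $a$ has an integer root less than $n_1$, and
this root can only be $n_1-1$. Moreover, $\Phi^+$ is a polynomial of degree less
than $n_1-k$, while $\Phi^-(u^{-1}-1)$ is a power series in $u^{-1}$. So
$\f_n(\om)=0$ for $n\ge n_1$, and (L) holds.

Otherwise $k(c)>n_2$ for every cut. Lemma \ref{lem:blow}(ii) with $j=k(c)-n_2$
shows that there are no inner particles to the right of $c$. As $c$ can be
arbitrarily close to $-1$, there are none at all, and (R) holds.

The closed sets $\Om(n_1-1,-\infty)$ and $\Om_k$, $k>n_2$, are disjoint, since
$\f_k>0$ on $\Om_k$. They form a locally finite family, since
$\de^++\de^-\ge|k|$ on $\Om_k$. They cover $W_{T/2}$. So if $\om\in W_T$
satisfies (R), then by Lemma \ref{lem:reg} the solution from $\om$ stays in
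$\Om_k$ up to time $T/2$. By Lemma \ref{lem:noinner}, $\om\in W$.

If $\om$ satisfies (L), put $n_+=n_1-1$. If $a\ge0$ on $\Z$, put $n_+=+\infty$.
In both cases $\f_n(\om)=0$ for $n>n_+$, and the first condition of Definition
\ref{def:allowed} holds. By the symmetry, either $\om$ lies in an allowed face
of the second kind, or there is an $n_-$ with the corresponding properties. In
the latter case $\om$ lies in the allowed face $\Om(n_+,n_-)$. This proves Claim
\ref{claim2} and Theorem \ref{thm:main}.

\section{The converse theorem}\label{sect7}

\subsection{Formulation}

We consider formal operators with real coefficients
\begin{equation}\label{eq:general}
\A=\sum_{m,n}\wt A_{mn}\frac{\pd^2}{\pd\f_m\pd\f_n}
+\sum_n\wt B_n\frac{\pd}{\pd\f_n},\qquad
\wt A_{mn}=\wt A_{nm}\in R_2,\quad\wt B_n\in R_1.
\end{equation}
By a \emph{drift} we mean the deterministic process
$\ga^\pm\mapsto\ga^\pm+c^\pm t$, with $c^\pm\ge0$ and with $\al^\pm,\be^\pm$
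fixed. It multiplies $\Phi(u)$ by $e^{tc^+(u-1)+tc^-(u^{-1}-1)}$ and corresponds
to the operator
\begin{equation}\label{eq:drift}
\sum_n\big(c^+(\f_{n-1}-\f_n)+c^-(\f_{n+1}-\f_n)\big)\frac{\pd}{\pd\f_n}.
\end{equation}
This operator sends $\si_\mu$ to
$\sum_i\big(c^+(\si_{\mu-\epsi_i}-\si_\mu)+c^-(\si_{\mu+\epsi_i}-\si_\mu)\big)$.
So a drift is intertwined with nearest neighbor chains whose total jump rate is
$N(c^++c^-)$. Such chains are Feller and do not explode.

\begin{theorem}\label{thm:conv}
For a Feller process $X$ on $\Om$ with continuous trajectories, the following
are equivalent.

{\rm(i)} $X$ is of algebraic origin.

{\rm(ii)} There is an operator \eqref{eq:general} with coefficients in $\TT$
such that $g(X_t)-\int_0^t\A g(X_s)ds$ is a local martingale, for every starting
point and every polynomial $g$ in the variables $\f_n$.

{\rm(iii)} $X$ is a drift, or $X$ is obtained from some $X_\zw$ satisfying
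\eqref{eq:nonneg} by a time change $t\mapsto ct$, $c>0$.
\end{theorem}

\subsection{A rigidity property}

Let $\Om^0$ be the union of the faces $\Om(n_+,n_-)$ with finite $n_\pm$. Let
$\mathcal V(n_+,n_-)$ be the span of $u^{n_-},\dots,u^{n_+}$. The face
$\Om(n_+,n_-)$ consists of the $\Phi\in\mathcal V(n_+,n_-)$ with $\Phi(1)=1$
whose zeros in $\C^*$ are all negative. Their positive multiples contain a
nonempty open set of real Laurent polynomials. Every element of $R$ can be
evaluated at a Laurent polynomial, and it follows that a homogeneous element is
determined by its values on $\Om^0$.

A \emph{cylinder function} is a smooth real function of finitely many $\f_n$.

\begin{proposition}\label{prop:rigid}
Let $\A$ be an operator \eqref{eq:general} with the following property:
\begin{itemize}
\item[(M)] if a cylinder function $g$ has a local maximum on $\Om$ at a point
$\om\in\Om^0$, then $\A g(\om)\le0$.
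\end{itemize}
Then the coefficients of $\A$ lie in $\TT$. Suppose, in addition, that
\begin{itemize}
\item[(P)] $\A\si_\mu(\om)\ge0$ whenever $\om\in\Om$ and $\si_\mu(\om)=0$.
\end{itemize}
Then either $\A=c\,\D_\zw$, where $c>0$ and \eqref{eq:nonneg} holds, or $\A$ is
the operator \eqref{eq:drift} with $c^\pm\ge0$.
\end{proposition}

\begin{proof}
Put $\wt\Ga(g,h)=\sum\wt A_{mn}\frac{\pd g}{\pd\f_m}\frac{\pd h}{\pd\f_n}$, and
let $\om\in\Om^0$. Applying (M) to $-(g-g(\om))^2$, we see that $\wt\Ga$ is
positive semidefinite at $\om$. If $g\ge0$ near $\om$ and $g(\om)=0$, then (M)
applies to $-g+Lg^2$ for every $L$, so that $\wt\Ga(g,g)(\om)=0$. Hence
\begin{equation}\label{eq:tangent}
\wt\Ga(g,\,\cdot\,)(\om)=0\quad\text{if $g$ has a local extremum on $\Om$ at
$\om$.}
\end{equation}
We also use the inequalities $\si_{(m,n+1)}\ge0$, $m>n$. If $\f_n>0$, they imply
the following for the upper sign, and the symmetry gives the lower sign:
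\begin{equation}\label{eq:logconc}
\f_{n\pm(j+1)}\le\f_{n\pm1}\,(\f_{n\pm1}/\f_n)^j,\qquad j\ge0 .
\end{equation}

\emph{Step} 1. Let $\mathcal V=\mathcal V(n_+,n_-)$. Apply \eqref{eq:tangent} at
the points of $\Om(n_+,n_-)$ to the functions $\f_n$, $n\notin[n_-,n_+]$, and to
$\f_{n_-}+\dots+\f_{n_+}$. We find that
$$
K_f(u,v):=\sum_{m,n}\wt A_{mn}(f)u^mv^n
$$
lies in $\mathcal V\otimes\mathcal V$ and satisfies $K_f(1,v)=0$. These are
homogeneous polynomial identities in $f$, so they hold for all $f\in\mathcal V$.

\emph{Step} 2. We show that $K_f(r,v)=0$ whenever $r\in\C^*$ and
$f(r)=f'(r)=0$. Write $f=(u-r)^2f_1$. The identity is algebraic in $(r,f_1)$.
So it suffices to treat $f=\Phi(\,\cdot\,;\om)$, where $\om\in\Om(n_+,n_-)$,
$\f_{n_\pm}(\om)>0$, $r<0$ and $f_1(r)\ne0$.

For $\om'\in\Om$ put $\Phi_0(u)=\sum_{n=n_-}^{n_+}\f_n(\om')u^n$. Let $g(\om')$
be the minimum of $f_1(r)\Phi_0(u)$ over a small real interval centered at $r$.
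The minimum is nondegenerate, so near $\om$ this is a cylinder function, with
$g(\om)=0$ and $dg=f_1(r)\sum_{n=n_-}^{n_+}r^nd\f_n$ at $\om$.

Put $\xi=\f_{n_++1}+\f_{n_--1}$. By \eqref{eq:logconc}, for $\om'$ close to
$\om$ the Laurent series of $\Phi(u;\om')$ converges in a fixed annulus
containing $\T$ and a disc around $r$. In this annulus
$|\Phi-\Phi_0|\le C\xi(\om')$. By Hurwitz's theorem $\Phi(\,\cdot\,;\om')$ has
a zero close to $r$, and this zero is real because $\om'\in\Om$. Hence
$g\le C\xi$ near $\om$, with equality at $\om$. Apply \eqref{eq:tangent} to
$g-C\xi$ and to $\xi$. We get $\wt\Ga(g,\,\cdot\,)(\om)=0$, that is,
$K_f(r,v)=0$.

\emph{Step} 3. Fix $u\ne v$ in $\C^*$ and let $\dim\mathcal V\ge4$. The
functionals $f(u)$, $\theta f(u)$, $f(v)$, $\theta f(v)$ are linearly
independent; complete them to a system of coordinates on $\mathcal V$. By Step
2, the quadratic form $f\mapsto K_f(u,v)$ vanishes when the first two
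coordinates vanish, and also when the next two vanish. Therefore
$$
K_f(u,v)=\sum_{i,j\in\{0,1\}}c_{ij}(u,v)\,\theta^if(u)\,\theta^jf(v).
$$
The coefficients are unique, so they do not depend on $\mathcal V$.

For $f=u^k$, Step 1 gives $K_f=0$. Hence $c_{00}+k(c_{01}+c_{10})+k^2c_{11}=0$
for all $k\in\Z$, so $c_{00}=c_{11}=0$ and $c_{01}=-c_{10}$. For $f=1+u$, Step 1
gives $K_f=c\,(u-1)(v-1)$ with a constant $c$, and $c\ge0$ by semidefiniteness.
So $c_{10}=c\,(u-1)(v-1)/(u-v)$. Comparison with \eqref{eq:GaPhi} shows that
$\wt A_{mn}=cA_{mn}$.

\emph{Step} 4. The coefficient of $\f_k$ in $\wt B_n$ is $\A\f_n(\om)$, where
$\om$ is the point $\Phi=u^k$. By (M), it is nonnegative for $n\ne k$. Let $g$
be $\f_n$ with $|n-k|\ge2$, or $1-\f_{k-1}-\f_k-\f_{k+1}$. By
\eqref{eq:logconc}, $0\le g\le C(\f_{k-1}^2+\f_{k+1}^2)$ near $\om$. By
\eqref{eq:tangent}, $\A(\f_{k\pm1}^2)(\om)=0$. Applying (M) twice, we get
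$\A g(\om)=0$. So $\wt B_n$ has the form \eqref{eq:B}, with $a,b$ replaced by
some functions $\wt a,\wt b:\Z\to[0,\infty)$. In particular, all coefficients of
$\A$ lie in $\TT$.

\emph{Step} 5. Assume (P). By Step 3, $\pd:=\A-c\,\D_{0,0,0,0}$ is a derivation.
It is given by \eqref{eq:B} with $a,b$ replaced by
$$
a^*(n)=\wt a(n)-cn^2,\qquad b^*(n)=\wt b(n)-cn^2 .
$$
Let $\om$ be the point with $\Phi=(1-\rho)u^k/(1-\rho u)$, where $0<\rho<1$. At
this point $\si_\mu=0$ whenever $\mu_2>k$, because the first two rows of the
determinant are proportional. Take $\mu=(k+2,k+2)$ or $\mu=(k+1,k+1,k+1)$. Then
$\D_{0,0,0,0}\,\si_\mu(\om)=0$ by \eqref{eq:sigma}, so $\pd\si_\mu(\om)\ge0$ by
(P). Now apply $\pd$ to the Desnanot-Jacobi identity
$$
\si_{(k+1,k+1)}^2=\si_{(k,k)}\,\si_{(k+2,k+2)}+\f_{k+1}\,\si_{(k+1,k+1,k+1)}
$$
and evaluate at $\om$. The left-hand side gives $0$, while $\si_{(k,k)}(\om)$
and $\f_{k+1}(\om)$ are positive. Therefore $\pd\si_{(k+2,k+2)}(\om)=0$.

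This equality says that the second difference of the sequence
$$
\frac{\pd\f_n(\om)}{\f_n(\om)}=\rho^{-1}a^*(n-1)+\rho\,b^*(n+1)-a^*(n)-b^*(n),
\qquad n>k,
$$
vanishes at $n=k+2$. As $k$ and $\rho$ are arbitrary, $a^*$ and $b^*$ are affine
functions. If $c>0$, then $\wt a/c$ and $\wt b/c$ are monic quadratic
polynomials, nonnegative on $\Z$. If $c=0$, then $\wt a$ and $\wt b$ are affine
and nonnegative on $\Z$, so they are constants.
\end{proof}

\subsection{Proof of Theorem 7.1}

Condition (iii) implies (i) and (ii), by Proposition \ref{prop:chains}, Lemma
\ref{lem:reg}, and what was said about drifts.

Assume (ii). By It\^o's formula the local martingale property extends to
cylinder functions. Since $\A g$ is continuous, (M) holds at every point of
$\Om$, and this includes (P). So Proposition \ref{prop:rigid} identifies $\A$.
If $\A=c\,\D_\zw$, then (iii) follows from Proposition \ref{prop:uniq}. If $\A$
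is \eqref{eq:drift}, then the local martingales have zero brackets. So
$(\f_n(X_t))$ solves a linear equation with a bounded operator, and $X$ is the
drift.

Assume (i). A Feller chain on $\GT_N$ has c\`adl\`ag trajectories. So it has a
matrix of jump rates $\wt Q_N$ with finite entries and zero row sums, and
$\frac d{dt}P_N(t)F|_{t=0}=\wt Q_NF$ pointwise for every bounded function $F$.
A homogeneous polynomial $g$ of degree $N\ge1$ has the form
$g=\sum F(\la)\Dim\la\cdot\si_\la$ with bounded $F$, because
$K_{\la\mu}\le\Dim\la$. Put
$$
\mathscr Lg=\sum_{\la\in\GT_N}(\wt Q_NF)(\la)\Dim\la\cdot\si_\la\in R_N,
\qquad\mathscr L1=0 .
$$
Let $\A$ be the operator \eqref{eq:general} which agrees with $\mathscr L$ on
polynomials of degree at most $2$.

Let $X$ start from $\om\in\Om(n_+,n_-)\subset\Om^0$. The measure
$\La_N(\om,\cdot\,)$ has finite support, so \eqref{eq:inter} gives, for all
polynomials $g$,
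\begin{equation}\label{eq:short}
\E g(X_t)=g(\om)+t\,\mathscr Lg(\om)+o(t),\qquad t\to0 .
\end{equation}

We claim that $\PP(X_t\notin U)=o(t)$ for every neighborhood $U$ of $\om$. The
function $h=\sum_{n=n_-}^{n_+}(\f_n-\f_n(\om))^2$ vanishes only at $\om$ and has
a positive limit at infinity. So we may assume that $U=\{h<\epsi\}$ and that $U$
is relatively compact. Let $\tau$ be the hitting time of $\{h=\epsi/2\}$. The
strong Markov property and the strong continuity of $P(t)$ show that, given
$\tau\le t$, the event $\epsi/4<h(X_t)<\epsi$ has conditional probability
$1-o(1)$. By \eqref{eq:short}, $\E h(X_t)=O(t)$, and therefore
$\PP(\tau\le t)=O(t)$. As the trajectories are continuous, $X_t\notin U$ implies
$\tau\le t$. So $\PP(X_t\notin U)=o(1)\,\PP(\tau\le t)=o(t)$, as claimed.

Combine this estimate with Taylor's formula and with \eqref{eq:short} for degrees
at most $2$. We obtain
$$
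\E g(X_t)=g(\om)+t\,\A g(\om)+o(t)
$$
for every cylinder function $g$. Together with the same estimate, this gives
(M). It also shows that $\A g=\mathscr Lg$ on $\Om^0$, and hence in $R$, for all
homogeneous polynomials $g$. In particular,
$$
\A\si_\mu=\sum_\la\frac{\Dim\la}{\Dim\mu}\,\wt Q_N(\la,\mu)\,\si_\la .
$$
By the first part of Proposition \ref{prop:rigid} this element lies in $\TT$, so
the expansion is valid at every point of $\Om$. Its coefficients with
$\la\ne\mu$ are nonnegative, which gives (P).

Thus $\A$ is $c\,\D_\zw$ or \eqref{eq:drift}. By the last display, $\wt Q_N$ is
the matrix $cQ_N$ of Proposition \ref{prop:chains} or the matrix of the chain
attached to the drift. These chains do not explode, so $\wt Q_N$ determines
$P_N(t)$. By \eqref{eq:inter} and Theorem \ref{thm:boundary}(i), the semigroups
$P_N(t)$ determine $P(t)$. So (iii) holds. This proves Theorem \ref{thm:conv},
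and with it Theorem \ref{thm:B}.

\end{document}
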